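\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\SAT}{\textsc{$3$-SAT}\xspace}
\newcommand{\AF}{\textsc{Array Filling}\xspace}
\newcommand{\RC}{\textsc{Rainbow $k$-Coloring}\xspace}
\newcommand{\SRC}{\textsc{Subset Rainbow $k$-Coloring}\xspace}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\operatorname{med}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}

\begin{document}
\title{Rainbow coloring has exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \RC we look for a $k$-coloring of the edges of an $n$-vertex graph under which any two vertices are joined by a path that repeats no color.
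For every fixed $k\ge2$ we reduce \SAT with $m$ clauses to \RC with $O(\sqrt{m\log m})$ vertices, in polynomial time.
The previous bound, due to Kowalik, Lauri, and Soca\l a, was $O(m^{2/3})$.
It follows that the problem can be solved in time $2^{O(n^{2-\eps})}$ for some $\eps>0$ if and only if the Satisfiability Hypothesis of Stearns and Hunt fails.
In terms of ETH, the excluded running time rises from $2^{o(n^{3/2})}$ to $2^{o(n^2/\log n)}$.
We prove that our number of vertices is optimal up to a constant factor, unless coNP has nondeterministic circuits of subexponential size.
Finally, we show that the counting algorithms behind the recently announced refutations of ETH solve \RC in time $2^{o(n^2)}$.
\end{abstract}

\section{Introduction}

A path in an edge-colored graph is \emph{rainbow} if no color appears on it twice.
A graph $G=(V,E)$ is a YES-instance of \RC if its edges have a $k$-coloring under which any two vertices are joined by a rainbow path.
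The notion is due to Chartrand, Johns, McKeon, and Zhang~\cite{CJMZ}, and the problem is NP-complete for every fixed $k\ge2$~\cite{CFMY,ANS}.
In the more general \SRC problem~\cite{CFMY}, rainbow paths are needed only for a given set $S$ of pairs, called \emph{requests}.

Trying all colorings takes time $2^{O(|E|)}n^{O(1)}$, which is $2^{O(n^2)}$.
Kowalik, Lauri, and Soca\l a~\cite{KLS} showed how to turn a \SAT formula with $m$ clauses into an equivalent graph with $O(m^{2/3})$ vertices and $O(m\log m)$ edges.
Under the Exponential Time Hypothesis (ETH), which asserts that \SAT needs time exponential in the number of variables, this excludes running times $2^{o(n^{3/2})}$ and $2^{o(|E|/\log|E|)}$.
They conjectured that ETH also excludes $2^{o(n^2)}$ and $2^{o(|E|)}n^{O(1)}$.
Agrawal~\cite{Agrawal} proved the latter conjecture for $k\ge3$.
For $k\ge3$ she also obtained a bound with exponent quadratic in the number of terminals for the Steiner variant of the problem.
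As far as we know, the exponent $3/2$ has not been improved for any $k$.

The status of ETH has changed since then.
In October 2026 two preprints~\cite{OpenAI,Anthropic} announced subexponential algorithms for \SAT.
The reported running time in terms of clauses is $2^{O(m/\sqrt{\log m})}$; see~\cite{MIT,AfterETH}.
For this reason we formulate our results as reductions, which are meaningful whether or not ETH holds.
To derive lower bounds from them we follow the MIT Hardness Group~\cite{MIT} and use an older hypothesis of Stearns and Hunt, which is consistent with the new algorithms.
The form below is equivalent to the original one~\cite[Lemma~2.1]{MIT}.

\begin{conjecture}[Satisfiability Hypothesis, SH~\cite{SH}]
There is no $\eps>0$ such that \SAT with $m$ clauses can be solved in time $2^{O(m^{1-\eps})}$.
\end{conjecture}

\heading{Main Result}
For every $k\ge2$ we give a deterministic polynomial-time reduction from \SAT to \RC that produces $O(\sqrt{m\log m})$ vertices (Theorem~\ref{thm:main}).
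Hence under SH there is no $2^{O(n^{2-\eps})}$-time algorithm, and the exponent $2$ of exhaustive search is optimal.
This lower bound is in fact equivalent to SH (Theorem~\ref{thm:time}).
In the setting of~\cite{KLS}, the reduction replaces $2^{o(n^{3/2})}$ by $2^{o(n^2/\log n)}$.
It also shows that a $2^{o(n^2/\log^{3/2}n)}$-time algorithm would beat the reported running time for \SAT.

\heading{Remaining Lower Bounds}
The reduction can trade vertices for edges.
In particular, for every $\eps>0$ it can produce $O(m^{1/2+\eps})$ vertices and only $O(m)$ edges.
This extends Agrawal's bound in terms of $|E|$ to the remaining case $k=2$.

The natural way to prove the conjectured $2^{o(n^2)}$ bound would be a reduction with $O(\sqrt m)$ vertices.
We show that no polynomial-time reduction achieves even $o(\sqrt{m\log m})$, unless coNP has nondeterministic circuits of subexponential size.
Under the same assumption our number of edges is optimal at every point of the trade-off (Corollary~\ref{cor:optimal}).

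\heading{New Algorithms}
We reduce \RC to counting the satisfying assignments of two bounded-width formulas with $O(n^2)$ variables.
Given the announced counting algorithms, the problem is therefore solvable in time $2^{O(n^2(\log\log n)^2/\sqrt{\log n})}$ (Corollary~\ref{cor:alg}).
So although a refutation of ETH makes the $2^{o(n^2)}$ conjecture vacuously true, the running time that the conjecture was meant to exclude is attained.
This corollary is our only result that depends on~\cite{OpenAI,Anthropic}.

\subsection{Notation}
Graphs are simple and undirected unless stated otherwise, logarithms are binary, and $[t]=\{1,\ldots,t\}$.
The number $k\ge2$ is fixed, and hidden constants may depend on it.
Clauses of a \SAT formula have at most three literals, and there are no unused variables.
A request is \emph{satisfied} by a coloring if its two vertices are joined by a rainbow path.
Two instances are \emph{equivalent} if they have the same answer.

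\subsection{Organization of the paper}
Section~\ref{sec:hardness} contains the reduction and its consequences, and Section~\ref{sec:limits} proves that its size is optimal.
The algorithm is in Section~\ref{sec:alg}.
Open problems are collected in Section~\ref{sec:further}.

\section{Hardness of rainbow coloring}
\label{sec:hardness}

We store the whole formula in the adjacency matrix of one bipartite graph, which we view as an array.
An extra vertex attached to a set of rows can be paired in a request with every column.
Thus a single vertex imposes many constraints, but the same set of rows has to serve in all columns.
To give an arbitrary formula such a regular shape, we send the values of its literals to its clauses through a Bene\v{s} network.
Each value travels along a column, then along a row, and then along another column.
Routing networks are a classical tool for making constraints regular (see, e.g.,~\cite{PS,CDNW}).
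Our task is to fit one with $\Theta(m\log m)$ links into an array of side $O(\sqrt{m\log m})$.

The reduction has three steps:
\begin{center}
\SAT $\to$ \AF $\to$ \SRC $\to$ \RC.
\end{center}
All the compression happens in the first step (Section~\ref{sec:step1}).
The second step (Section~\ref{sec:step2}) produces a graph whose vertices fall into a constant number of classes, so that whether a pair is a request depends only on the two classes.
Thanks to this, the third step (Section~\ref{sec:step3}) needs just $O(\log n)$ new vertices.

\subsection{From \SAT to \AF}
\label{sec:step1}

An instance of \AF consists of
\begin{itemize}
\item disjoint sets $X$ of \emph{rows} and $Y$ of \emph{columns},
\item a set $Z\subseteq X\times Y$ of \emph{cells}, and
\item three partitions $\B_0,\B_1,\B_2$ of $X$ and two partitions $\B_3,\B_4$ of $Y$ into nonempty \emph{blocks}.
\end{itemize}
Blocks of different partitions are regarded as different, even if they are equal as sets.
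The \emph{constraints of type $j$} are the sets $B\times\{y\}$ with $B\in\B_j$, $y\in Y$ when $j\le2$, and the sets $\{x\}\times B$ with $x\in X$, $B\in\B_j$ when $j\ge3$.
A \emph{filling} $z:Z\to\{0,1\}$ satisfies a constraint of type $j$ if the constraint contains a cell of value $j\bmod 2$.
The question is whether some filling satisfies all constraints.

It is easier to build a \emph{partial instance} first.
There, the blocks of each $\B_j$ are pairwise disjoint but need not cover $X$ or $Y$, and only the constraints marked as \emph{active} have to be satisfied.

\begin{lemma}\label{lem:pad}
A partial instance with $|X|+|Y|=N$ and $\beta\ge1$ blocks can be transformed in polynomial time into an equivalent instance of \AF with $N+O(\beta)$ rows and columns and $|Z|+O(\beta(N+\beta))$ cells.
\end{lemma}

\begin{proof}
Add an initially empty \emph{spare} block to each $\B_j$.
For every block $B$ of rows, spare or not, create two new rows $x_{B,0},x_{B,1}$ and put them in $B$.
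Likewise, put two new columns $y_{B,0},y_{B,1}$ in every block $B$ of columns.
Then turn each $\B_j$ into a partition by adding all uncovered rows or columns, old or new, to its spare block.
Call a constraint \emph{idle} unless it arises from an active constraint by enlarging its block.
For every idle constraint $B\times\{y\}$ add the cells $(x_{B,0},y)$ and $(x_{B,1},y)$.
For every idle constraint $\{x\}\times B$ add the cells $(x,y_{B,0})$ and $(x,y_{B,1})$.

Suppose $B\times\{y\}$ is not idle.
Then $y$ is old, so every new cell in column $y$ has the form $(x_{B',i},y)$ with $B'\times\{y\}$ idle.
Moreover $B$ is not spare, so its only new rows are $x_{B,0}$ and $x_{B,1}$.
Hence $B\times\{y\}$ contains no new cell.
The same holds for blocks of columns, so a solution of the new instance restricts to a solution of the old one.

For the converse, give index $i$ to $x_{B,i}$ and $y_{B,i}$, and index $0$ to the old rows and columns.
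Fill each new cell with the sum modulo $2$ of the indices of its row and its column.
Then every idle constraint contains both values.
\end{proof}

The next lemma is the classical rearrangeability of Bene\v{s} networks~\cite{Benes}.
We recall its proof.

\begin{lemma}\label{lem:benes}
Let $\pi$ be a permutation of $W=D_1\times\cdots\times D_r$.
In time polynomial in $|W|$ and $r$ one can write $\pi$ as a composition of $2r-1$ permutations of $W$, each of which changes at most one coordinate, namely $1,2,\ldots,r,\ldots,2,1$, in this order.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial.
Otherwise write $W=D_1\times W'$.
Form a bipartite multigraph on two copies of $W'$ with one edge for each $w\in W$, joining the projections of $w$ and $\pi(w)$.
It is $|D_1|$-regular, so by K\H{o}nig's theorem we can properly color its edges with the elements of $D_1$.
The first permutation replaces the first coordinate of $w$ by the color of its edge.
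Each color class is a perfect matching, i.e., a permutation of $W'$.
We decompose these permutations recursively and perform them in parallel.
The last permutation replaces the color by the first coordinate of $\pi(w)$.
\end{proof}

\begin{lemma}\label{lem:array}
Given a \SAT formula $\varphi$ with $m$ clauses and an integer $d$ with $2\le d\le\sqrt m$, one can construct in polynomial time an equivalent instance of \AF with $O(\sqrt{dm\log_d m})$ rows and columns and $O(m\log_d m)$ cells.
\end{lemma}

\begin{proof}
As in~\cite{Tovey}, replace the occurrences of each variable by fresh variables and, if there are at least two, link them by a cycle of implications.
Now $\varphi$ has at most $3m$ variables and $4m$ clauses, and every literal occurs at most twice.

Let $\delta=\lfloor\log d\rfloor$, $L=\lceil(\log m)/\delta\rceil$ and $t=dL$.
Then $L\ge2$, $L=\Theta(\log_d m)$ and $4\le t=O(m)$.
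Let $s\ge2$ be the least integer with $4^st\ge16m$, and put $p=2^s$.
Then
\begin{equation}\label{eq:size}
16m\le p^2t=O(m).
\end{equation}
Since $m\ge4$, we have $s\le\lceil\log m\rceil\le L\delta$.
Hence we can split the bits of $A=\{0,1\}^s$ into $L$ groups of at most $\delta$ bits, possibly empty.
We call these groups \emph{digits}.
A digit takes at most $d$ values.

\heading{Routing the occurrences}
Let $W=A\times[t]\times A$.
Partition $A$ into \emph{quadruples}, and each quadruple into two \emph{halves} of size two.
A \emph{slot} is a set $Q\times\{\tau\}\times\{b\}\subseteq W$, where $Q$ is a quadruple.
By~\eqref{eq:size} there are at least $4m$ slots.
Assign distinct slots to the variables, and give the two halves of the slot of a variable to its two literals.
Independently, assign distinct slots to the clauses.
For every occurrence $\omega$ of a literal in a clause, choose a start point in the half of the literal and an end point in the slot of the clause.
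We can do this so that all start points are distinct and all end points are distinct.
Extend the map from start points to end points to a permutation of $W$.

We view a point $(a,\tau,b)\in W$ as having $2L+1$ coordinates: the digits of $a$, then $\tau$, then the digits of $b$.
Lemma~\ref{lem:benes} splits our permutation into $h=4L+1$ \emph{steps}:
\begin{itemize}
\item each of the steps $1,\ldots,L$ and $3L+2,\ldots,h$ acts on one digit of $a$,
\item the steps $L+1$ and $3L+1$ act on $\tau$,
\item each of the steps $L+2,\ldots,3L$ acts on one digit of $b$.
\end{itemize}
Let $w_i(\omega)$ be the image of the start point of $\omega$ after $i$ steps.
Since every step is a permutation, the following holds.
\begin{itemize}
\item[$(P_1)$] For every $i=0,\ldots,h$, different occurrences $\omega$ have different points $w_i(\omega)$.
\end{itemize}
A \emph{move of step $i$} is an ordered pair of points, possibly equal, that agree outside the coordinate on which step $i$ acts.

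\heading{Rows, columns and cells}
We create the following rows and columns.
\begin{itemize}
\item A row $x_H$ for every half $H\subseteq A$.
\item A row $x^i_{a,a'}$ for every step $i$ acting on a digit of $a$, and all $a,a'\in A$ that agree outside this digit.
\item A row $x^{L+1}_{a,\tau}$ for all $a\in A$ and $\tau\in[t]$. This row has a second name, $x^{3L+1}_{\tau,a}$.
\item A column $y^i_{b,b'}$ for every step $i$ acting on a digit of $b$, and all $b,b'\in A$ that agree outside this digit.
\item Two different columns $y^{L+1}_{\tau,b}$ and $y^{3L+1}_{b,\tau}$ for all $\tau\in[t]$ and $b\in A$.
\end{itemize}
The \emph{position} of a move $(a,\tau,b)\to(a',\tau',b')$ of step $i$ is the element of $X\times Y$ given by
\begin{equation}\label{eq:pos}
\begin{cases}
(x^i_{a,a'},\;y^{L+1}_{\tau,b}) & \text{if } 1\le i\le L,\\[2pt]
(x^{L+1}_{a,\tau'},\;y^{L+1}_{\tau,b}) & \text{if } i=L+1,\\[2pt]
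(x^{L+1}_{a,\tau},\;y^i_{b,b'}) & \text{if } L+2\le i\le 3L,\\[2pt]
(x^{L+1}_{a,\tau},\;y^{3L+1}_{b,\tau'}) & \text{if } i=3L+1,\\[2pt]
(x^i_{a,a'},\;y^{3L+1}_{b,\tau}) & \text{if } 3L+2\le i\le h.
\end{cases}
\end{equation}
Observe that the position determines both the step and the move.

The set $Z$ has two kinds of cells.
A literal that was given the half $H\times\{\tau\}\times\{b\}$ gets the \emph{literal cell} $(x_H,y^{L+1}_{\tau,b})$.
For every occurrence $\omega$ and every $i\in[h]$, the position of the move $w_{i-1}(\omega)\to w_i(\omega)$ of step $i$ is a cell, denoted $e_i(\omega)$.
We also write $e_0(\omega)$ for the cell of the literal of $\omega$.

\heading{Blocks}
A star in a subscript denotes the set of all rows or columns that have a name of the given form.
In addition, let $x^0_{*,a}=\{x_H\}$, where $H$ is the half containing $a$.
For $a,b\in A$ define the blocks
\begin{align*}
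R_i(a)&=x^i_{*,a}\cup x^{i+1}_{a,*} &&\text{for } 0\le i\le L \text{ and for } 3L<i<h,\\
C_i(b)&=y^i_{*,b}\cup y^{i+1}_{b,*} &&\text{for } L<i\le 3L.
\end{align*}
For every quadruple $Q$ with halves $H,H'$ we also define the \emph{variable block} $\{x_H,x_{H'}\}$ and the \emph{clause block} $\bigcup_{a\in Q}x^h_{*,a}$.

The family $\B_1$ consists of the variable blocks, the clause blocks, and the blocks $R_i(a)$ with $i$ odd.
For every half $H$, one of the two blocks $R_0(a)$ with $a\in H$ goes to $\B_2$.
All other blocks $R_i(a)$ with $i$ even form $\B_0$.
The blocks $C_i(b)$ form $\B_3$ for odd $i$ and $\B_4$ for even $i$.

Let us check that the blocks in each family are disjoint.
A row $x_H$ lies in one block of each of $\B_0,\B_1,\B_2$.
A row $x^i_{a,a'}$ lies only in $R_{i-1}(a)$ and $R_i(a')$, where for the odd number $i=h$ the latter is replaced by a clause block.
A row $x^{L+1}_{a,\tau}$ lies only in $R_L(a)$ and $R_{3L+1}(a)$, and $L$ and $3L+1$ have different parities.
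A column $y^i_{b,b'}$ lies only in $C_{i-1}(b)$ and $C_i(b')$, and each remaining column lies in a single block.

\heading{Active constraints}
For $w=(a,\tau,b)$ and $0\le i<h$ let
\[
K_i(w)=
\begin{cases}
R_i(a)\times\{y^{L+1}_{\tau,b}\} & \text{if } 0\le i\le L,\\[2pt]
\{x^{L+1}_{a,\tau}\}\times C_i(b) & \text{if } L<i\le 3L,\\[2pt]
R_i(a)\times\{y^{3L+1}_{b,\tau}\} & \text{if } 3L<i<h.
\end{cases}
\]
We activate $K_i(w_i(\omega))$ for every occurrence $\omega$ and every $0\le i<h$.
For a variable with slot $Q\times\{\tau\}\times\{b\}$ we activate the constraint formed by the variable block of $Q$ and the column $y^{L+1}_{\tau,b}$.
For a clause with such a slot we activate the constraint formed by the clause block of $Q$ and the column $y^{3L+1}_{b,\tau}$.

By~\eqref{eq:pos}, the set $K_i(w)$ consists exactly of the positions of the moves of step $i$ that end in $w$ and of the moves of step $i+1$ that start in $w$.
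For $i=0$ the former are replaced by the single element $(x_H,y^{L+1}_{\tau,b})$ with $a\in H$.
Similarly, the constraint of a clause consists of the positions of the moves of step $h$ that end in its slot.
Together with $(P_1)$ this gives the following.
\begin{itemize}
\item[$(P_2)$] The cells of $K_i(w_i(\omega))$ are $e_i(\omega)$ and $e_{i+1}(\omega)$. This constraint asks for the value $i\bmod 2$.
\item[$(P_3)$] The cells of the constraint of a variable are its two literal cells. It asks for the value $1$.
\item[$(P_4)$] The cells of the constraint of a clause are the cells $e_h(\omega)$ of the occurrences $\omega$ in this clause. It asks for the value $1$.
\end{itemize}

\heading{From an assignment to a filling}
Take a satisfying assignment of $\varphi$.
Fill the cells of true literals with $0$ and those of false literals with $1$, and put $z(e_i(\omega))=(z(e_0(\omega))+i)\bmod2$.
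This is well defined, because the cells $e_i(\omega)$ with $i\ge1$ are pairwise distinct by $(P_1)$.
The constraints in $(P_2)$ and $(P_3)$ contain both values.
Every clause has an occurrence $\omega$ of a true literal, and $z(e_h(\omega))=1$ since $h$ is odd.

\heading{From a filling to an assignment}
Let $z$ satisfy the active constraints.
By $(P_3)$, no variable has both literal cells filled with $0$.
So there is an assignment under which all literals filled with $0$ are true.
By $(P_4)$, every clause has an occurrence $\omega$ with $z(e_h(\omega))\equiv h\pmod 2$.
By $(P_2)$, $z(e_{i+1}(\omega))\equiv i+1$ implies $z(e_i(\omega))\equiv i$.
Hence $z(e_0(\omega))=0$, and the clause is satisfied.

\heading{Size and time}
The partial instance is built in polynomial time.
It has $O(pdL+pt)=O(pt)$ rows and columns, $O(pL)$ blocks and $O(mL)$ cells.
Lemma~\ref{lem:pad} adds $O(pL)$ rows and columns and $O(pL\cdot pt)$ cells.
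By~\eqref{eq:size}, we have $pt=O(\sqrt{mdL})$ and $pL\cdot pt=O(mL)$.
\end{proof}

\subsection{From \AF to \SRC}
\label{sec:step2}

A \emph{template} is a pair $(\Gamma,\R)$, where $\Gamma$ is a connected graph and $\R$ is a set of pairs of its vertices, each pair at distance exactly $k$.
An instance $(G,S)$ \emph{follows} the template if it comes with a map $\lambda:V(G)\to V(\Gamma)$ that sends edges to edges, and
\[
S=\{\{u,v\} : \{\lambda(u),\lambda(v)\}\in\R\}.
\]
In the next proof we force colors to be periodic along a path by requesting all its pairs at distance $k$.
This device comes from~\cite{KLS}.

\begin{lemma}\label{lem:subset}
For every $k\ge2$ there is a template with the following property.
Given an instance of \AF with $|X|+|Y|=N$, one can construct in polynomial time an equivalent instance $(G,S)$ of \SRC that follows the template and has $O(N)$ vertices and $|Z|+O(N)$ edges.
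\end{lemma}

\begin{proof}
\heading{Construction}
Start with the bipartite graph with parts $X,Y$ and edge set $Z$, and add a vertex $r$.
For every $j=0,\ldots,4$ build a tree $T_j$ rooted at $r$, as follows.
Add a path $(r,r_{j,1},\ldots,r_{j,k})$.
For every block $B\in\B_j$ add a path $(r_{j,k},v_{B,1},\ldots,v_{B,k-1})$, and join $v_{B,k-1}$ to all elements of $B$.
This completes the graph $G$, and the size bounds are clear.

For $0\le i\le 2k$ let $V_{j,i}$ be the set of vertices of depth $i$ in $T_j$.
It is a singleton for $i\le k$, and $V_{j,2k}$ is one of the sets $X,Y$.
Let $V_{j,2k+1}$ be the other one.
The distinct sets among the $V_{j,i}$ partition $V(G)$, and they are the vertices of $\Gamma$.
The edges of $\Gamma$ are the pairs $\{V_{j,i},V_{j,i+1}\}$, and $\lambda$ maps each vertex to its set.
Thus $\Gamma$ consists of three paths of length $2k$ from $\{r\}$ to $X$, two such paths from $\{r\}$ to $Y$, and the edge $XY$.
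The set $\R$, which determines $S$, consists of the pairs
\begin{itemize}
\item[(a)] $\{V_{j,i},V_{j,i+k}\}$ for all $j$ and $0\le i\le k$,
\item[(b)] $\{V_{j,1},V_{j',k-1}\}$ for even $j$ and odd $j'$,
\item[(c)] $\{V_{j,k+1},V_{j,2k+1}\}$ for all $j$.
\end{itemize}

Each of these pairs is joined in $\Gamma$ by a path of length $k$.
As $\Gamma$ has girth $4k$, this is the only walk of length at most $k$ between them.
So $(\Gamma,\R)$ is a template, and we can list all paths of length at most $k$ in $G$ that join the vertices of a request.
A request of kind (a) has only the downward path in $T_j$.
A request of kind (b) has only the path $(r_{j,1},r,r_{j',1},\ldots,r_{j',k-1})$.
The requests of kind (c) correspond to the constraints.
Indeed, for $j\le2$ the request $\{v_{B,1},y\}$ has exactly the paths $(v_{B,1},\ldots,v_{B,k-1},x,y)$, where $(x,y)$ is a cell of $B\times\{y\}$.
The case $j\ge3$ is symmetric.

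\heading{Equivalence}
We use the colors $0,\ldots,k-1$, with addition modulo $k$.
Let $z$ be a filling that satisfies all constraints.
Give each cell $e$ the color $z(e)$, and give the edges of $T_j$ between depths $i$ and $i+1$ the color $(j\bmod2)+i$.
The paths of kinds (a) and (b) get $k$ consecutive colors.
So does a path of kind (c) that ends with a cell of value $j\bmod2$.
Hence all requests are satisfied.

Conversely, let a coloring satisfy all requests, and let $\gamma_j$ be the color of $rr_{j,1}$.
Consider a path in $T_j$ from the root to a leaf; it has $2k$ edges.
By (a), any $k$ consecutive edges of this path carry all $k$ colors.
Hence its $(k+1)$-th edge has color $\gamma_j$, and its last $k-1$ edges carry all the other colors.
By (c), every constraint of type $j$ contains a cell of color $\gamma_j$.
By (b), the sets $\{\gamma_0,\gamma_2,\gamma_4\}$ and $\{\gamma_1,\gamma_3\}$ are disjoint.
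So we satisfy all constraints by filling the cells of colors $\gamma_1,\gamma_3$ with $1$ and the other cells with $0$.
\end{proof}

\subsection{From \SRC to \RC}
\label{sec:step3}

A random coloring is likely to satisfy any pair that is joined by many disjoint short paths.
This is a standard argument in rainbow connectivity~\cite{Caro,CFMY}.
We need to create such paths for all pairs outside $S$, including pairs of new vertices, without creating any for the pairs in $S$.
To this end we describe a new vertex by its intended distances to the classes of the template.
The idea is borrowed from injective hulls of metric spaces~\cite{Isbell}.

\begin{lemma}\label{lem:full}
Fix $k\ge2$ and a template $(\Gamma,\R)$.
Given an instance $(G,S)$ of \SRC that follows the template and has $n\ge2$ vertices, one can construct in polynomial time an equivalent instance $G'$ of \RC with $n+O(\log n)$ vertices and $|E(G)|+O(n\log n)$ edges.
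\end{lemma}

\begin{proof}
Let $D(a,b)=\min\{\dist_\Gamma(a,b),k\}$.
This is a metric on $V(\Gamma)$.
A \emph{profile} is a function $f:V(\Gamma)\to[k]$ such that for all $a,b$,
\begin{equation}\label{eq:profile}
|f(a)-f(b)|\le D(a,b)\le f(a)+f(b),
\end{equation}
and the second inequality is strict whenever $\{a,b\}\in\R$.
The number of profiles is a constant.
We write $\|f-g\|=\max_a|f(a)-g(a)|$.
Profiles have the following two properties.

\begin{itemize}
\item[$(P_5)$] If $f,g$ are profiles and $\ell\ge\|f-g\|$ is an integer, then there are profiles $f=f_0,f_1,\ldots,f_\ell=g$ with $\|f_i-f_{i+1}\|\le1$ for all $i$.
\item[$(P_6)$] If $\{a,b\}\notin\R$, where possibly $a=b$, then there are profiles $f_{ab},f_{ba}$ with $f_{ab}(a)=f_{ba}(b)=1$ and $\|f_{ab}-f_{ba}\|\le k-2$.
\end{itemize}

For $(P_5)$ take the pointwise median $f_i=\med(f-i,g,f+i)$.
In other words, each value moves towards $g$ by one unit at a time.
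The values stay in $[k]$.
The first inequality in~\eqref{eq:profile} is preserved by adding constants and by taking minima and maxima, so it holds for $f_i$.
For the second one, suppose that $f(a)+f(b)\ge\mu$ and $g(a)+g(b)\ge\mu$.
As the median is monotone,
\[
f_i(a)\ge\med\bigl(\mu-f(b)-i,\ \mu-g(b),\ \mu-f(b)+i\bigr)=\mu-f_i(b).
\]
Applying this with $\mu=D(a,b)$, or with $\mu=k+1$ if $\{a,b\}\in\R$, shows that $f_i$ is a profile.

For $(P_6)$ put
\[
f_{ab}(c)=\min\{k,\ 1+D(a,c),\ k-1+D(b,c)\},
\]
and define $f_{ba}$ symmetrically.
The values lie in $[k]$, we have $f_{ab}(a)=1$, and the first inequality in~\eqref{eq:profile} holds.
Comparing the terms that involve the same distance gives $\|f_{ab}-f_{ba}\|\le k-2$.
It remains to bound $f_{ab}(c)+f_{ab}(c')$ from below.
If one of the two values is $k$, the sum exceeds $k$.
If both come from the second term, or both from the third, the sum is at least $D(c,c')+2$.
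Otherwise, up to swapping $c$ and $c'$, the sum is $k+D(a,c)+D(b,c')\ge k$.
Equality holds only for $(c,c')=(a,b)$, and this pair is not in $\R$.

\heading{Construction}
Let $q=\lceil C\log n\rceil$ for a sufficiently large constant $C$.
For every profile $f$ add to $G$ a set $U_f$ of $kq+2$ new vertices.
Join $v\in V(G)$ to all of $U_f$ if $f(\lambda(v))=1$.
Join two distinct vertices of $U_f$ and $U_g$ if $\|f-g\|\le1$; this includes the case $f=g$.
The resulting graph $G'$ has the claimed size.

\heading{Equivalence}
For $a\in V(\Gamma)$ define $\phi_a(v)=D(a,\lambda(v))$ for $v\in V(G)$, and $\phi_a(v)=f(a)$ for $v\in U_f$.
Along any edge of $G'$ the value of $\phi_a$ changes by at most one.
This is clear when both ends are old or both are new.
For an edge between $v\in V(G)$ and $U_f$ it follows from~\eqref{eq:profile} with $b=\lambda(v)$, since $f(b)=1$.
Consequently, every $u\in V(G)$ is at distance at least $f(\lambda(u))$ from $U_f$.
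So for $\{u,v\}\in S$, any $u$-$v$ path that visits $U_f$ has length at least $f(\lambda(u))+f(\lambda(v))>k$, and it cannot be rainbow.
Hence a solution for $G'$ restricts to a solution for $(G,S)$.

Now assume that $(G,S)$ has a solution.
Extend it by coloring the new edges independently and uniformly at random.
Let $\{u,v\}\notin S$ be a pair of vertices of $G'$.
We claim that there are profiles $g_1,\ldots,g_{k-1}$ with $\|g_i-g_{i+1}\|\le1$ such that $u$ is adjacent to all of $U_{g_1}\setminus\{u\}$ and $v$ is adjacent to all of $U_{g_{k-1}}\setminus\{v\}$.
Any two profiles are at distance at most $k-1$, so $(P_5)$ and $(P_6)$ allow the following choices.
\begin{itemize}
\item If $u,v\in V(G)$, with $a=\lambda(u)$ and $b=\lambda(v)$, go from $g_1=f_{ab}$ to $g_{k-1}=f_{ba}$.
\item If $u\in V(G)$ and $v\in U_f$, with $a=\lambda(u)$, go from $g_1=f_{aa}$ to $g_k=f$.
\item If $u\in U_f$ and $v\in U_{f'}$, go from $g_0=f$ to $g_k=f'$.
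\end{itemize}
Since $|U_{g_i}|=kq+2$, we can greedily pick $q$ internally disjoint $u$-$v$ paths of length $k$ whose $i$-th internal vertex lies in $U_{g_i}$.
These paths are edge-disjoint and use only new edges.
So the probability that none of them is rainbow is $(1-k!/k^k)^q$.
For $C$ large enough this is less than $|V(G')|^{-2}$.
By the union bound, some extension satisfies all pairs.
\end{proof}

Note that randomness is used only in the analysis, and the construction itself is deterministic.

\subsection{Putting everything together}

\begin{theorem}\label{thm:main}
Fix $k\ge2$.
Given a \SAT formula with $m$ clauses and an integer $d$ with $2\le d\le\sqrt m$, one can construct in deterministic polynomial time an equivalent instance of \RC with
\[
O\bigl(\sqrt{dm\log_d m}\bigr)\ \text{vertices}\qquad\text{and}\qquad O(m\log_d m)\ \text{edges}.
\]
In particular, one can obtain $O(\sqrt{m\log m})$ vertices.
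For every fixed $\eps>0$ one can also obtain $O(m^{1/2+\eps})$ vertices and $O(m)$ edges.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:array}, \ref{lem:subset} and~\ref{lem:full} in turn.
We get $n=O(\sqrt{dm\log_d m})$ vertices and $O(m\log_d m+n\log n)$ edges.
Since $d\le\sqrt m$, we have $n\log n=O(m)$.
For the special cases take $d=2$ and $d=\lceil m^\eps\rceil$, assuming as we may that $\eps<1/2$ and $m$ is large.
\end{proof}

\begin{theorem}\label{thm:time}
Fix $k\ge2$.
\begin{itemize}
\item[(i)] \RC can be solved in time $2^{O(n^{2-\eps})}$ for some $\eps>0$ if and only if SH fails.
\item[(ii)] Let $c\ge0$ be a constant.
If \RC can be solved in time $2^{o(n^2/\log^{c+1}n)}$, or in time $2^{o(|E|/\log^c|E|)}n^{O(1)}$, then \SAT with $m$ clauses can be solved in time $2^{o(m/\log^c m)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) and the forward implication in (i) follow by substituting the two special cases of Theorem~\ref{thm:main}.

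For the other implication, observe that a nondeterministic multitape Turing machine solves \RC in time $T=n^2\log^{O(1)}n$.
For every pair of vertices it guesses a list of at most $k$ colored edges and checks that they form a rainbow path between the two vertices.
It then merge-sorts all guessed edges together with $E$.
A final scan verifies that every guessed edge is in $E$ and that no edge received two colors.
By Cook's theorem~\cite{Cook}, acceptance in time $T$ is expressed by a \SAT formula with $O(T\log T)$ clauses, computable in polynomial time.
So a $2^{O(m^{1-\eps})}$-time algorithm for \SAT gives a $2^{O(n^{2-\eps})}$-time algorithm for \RC.
\end{proof}

By the Sparsification Lemma~\cite{IPZ}, the case $c=0$ of (ii) says that ETH excludes the running times $2^{o(n^2/\log n)}$ and $2^{o(|E|)}n^{O(1)}$.
The case $c=1/2$ is the comparison with the new \SAT algorithms made in the introduction.

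\section{Limits of compression}
\label{sec:limits}

A graph with $O(\sqrt{m\log m})$ vertices is described by $O(m\log m)$ bits, and so is a formula with $m$ clauses.
A reduction only has to preserve the answer, so it could conceivably use fewer bits.
In this section we show that this is unlikely.

We say that \emph{coNP has subexponential nondeterministic circuits} if for every $\eps>0$, every language in coNP is accepted by nondeterministic circuits of size $2^{O(s^\eps)}$ on inputs of length $s$.
Assuming that this is false is stronger than the usual assumption $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.
We use the covering argument of Fortnow and Santhanam~\cite{FS}, which normally determines sizes only up to a factor $m^{\eps}$ (see~\cite{DvM}).
To get down to a constant factor, we combine many instances at a constant overhead in bits and then iterate.

\begin{theorem}\label{thm:bits}
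Let $\Pi$ be a language in NP.
Suppose a polynomial-time algorithm maps every \SAT formula with $m$ clauses to an equivalent instance of $\Pi$ with $o(m\log m)$ bits.
Then coNP has subexponential nondeterministic circuits.
\end{theorem}

\begin{proof}
Replacing $\Pi$ by $\{x10^i : x\in\Pi,\ i\ge0\}$, we may assume that the output of the algorithm can be padded to any greater length.
Fix an integer $c\ge2$ such that for large $s$, witnesses for strings of length $s$ are verified by a circuit of size at most $s^c$, computable in polynomial time.
Below, $s$ is a large power of two.

\heading{One round}
Let $t=s^c$ and $x_1,\ldots,x_t\in\{0,1\}^s$.
Shannon's construction~\cite{Shannon} gives a circuit with $O(st/\log t)$ gates that maps an index $i$, given by $\log t$ bits, to $x_i$.
Indeed, let $r=\lfloor\log\log t\rfloor-1$.
There are at most $\sqrt t$ Boolean functions of the last $r$ bits of the index, and we compute all of them with $O(\sqrt t\log t)$ gates.
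Each of the $s$ output bits is then selected from these functions by a multiplexer on the remaining bits, which has $O(t/2^r)=O(t/\log t)$ gates.

Feed the output of this circuit to the verifier and encode all gates by clauses.
We obtain a formula with at most $M=O(st/\log t+s^c)=O(st/\log t)$ clauses, which is satisfiable if and only if some $x_i$ is in $\Pi$.
Since $M\log M=O(st)$, the assumed algorithm turns it into a string of $o(st)$ bits.
Thus for every fixed power of two $K\ge2$ and all sufficiently large $s$, we can map $s^c$ strings of length $s$ to one string of length $s^{c+1}/K$, in polynomial time.
The output is in $\Pi$ if and only if one of the inputs is.

\heading{Many rounds}
Fix $\eps>0$ and choose $K$ with $\log(c+1)/\log K<\eps$.
Let $s_0=s$, $s_{i+1}=s_i^{c+1}/K$ and $j=\lceil\log_K s\rceil$.
For large $s$ the numbers $s_i$ are increasing powers of two.
Apply the above map along a tree of depth $j$, in which the strings of length $s_i$ are combined in groups of $s_i^c$.
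The tree has $T=\prod_{i<j}s_i^c$ leaves.
We get a map $F$, computable in time $T^{O(1)}$, from $T$-tuples of strings of length $s$ to strings of length
\[
s_j=sT/K^j\le T.
\]
Again, the output is in $\Pi$ if and only if one of the inputs is.
Since $\log s_i\le(c+1)^i\log s$, we have
\[
\log T\le(c+1)^j\log s\le(c+1)\,s^{\log(c+1)/\log K}\log s=O(s^\eps).
\]

\heading{The circuit}
Let $U$ be a nonempty subset of $\{0,1\}^s\setminus\Pi$.
The map $F$ takes at most $2^T$ values on $U^T$, all outside $\Pi$.
So some value $y\notin\Pi$ has at least $(|U|/2)^T$ preimages in $U^T$, and at least $|U|/2$ different strings occur in these tuples.
Start with $U=\{0,1\}^s\setminus\Pi$, remove these strings, and repeat.
This yields a list of at most $s+1$ strings outside $\Pi$ such that every $x\in\{0,1\}^s\setminus\Pi$ occurs in a tuple that $F$ maps into the list.
No $x\in\Pi$ occurs in such a tuple.

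Hence the complement of $\Pi$ is accepted at length $s$ by a nondeterministic circuit of size $T^{O(1)}=2^{O(s^\eps)}$, which has the list hardwired and guesses the tuple.
By the assumption, every language in NP reduces to $\Pi$ in polynomial time, and we can pad the outputs for a given input length to one power of two.
As $\eps$ was arbitrary, the claim follows.
\end{proof}

\begin{corollary}\label{cor:optimal}
Fix $k\ge2$.
Unless coNP has subexponential nondeterministic circuits, no polynomial-time many-one reduction from \SAT to \RC produces
\begin{itemize}
\item[(i)] $o(\sqrt{m\log m})$ vertices, or
\item[(ii)] $O(\sqrt{dm\log_d m})$ vertices and $o(m\log_d m)$ edges, for some $d=d(m)$ with $2\le d\le\sqrt m$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i) the adjacency matrix has $o(m\log m)$ bits, and Theorem~\ref{thm:bits} applies.
In case (ii) read the adjacency matrix as a string.
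Its ones separate $\ell=2|E|+1$ runs of zeros, possibly empty, and we encode the graph by their lengths, written in a self-delimiting binary code.
The problem stays in NP, since graphs with $n>|E|+1$ are disconnected and can be rejected.
By concavity the encoding has $O(\ell\log(2+n^2/\ell))$ bits, and this expression increases with $\ell$.
We have $\ell\le\eta m\log_d m$ for some $\eta=o(1)$.
So the number of bits is $O(\eta m\log_d m\cdot\log(d/\eta))=o(m\log m)$.
\end{proof}

\section{Algorithms for \RC}
\label{sec:alg}

Kowalik, Lauri, and Soca\l a~\cite{KLS} count rainbow $2$-colorings by inclusion--exclusion over the requests.
We observe that for every $k$ the entire alternating sum can be handed to a model counter.
Kundu \emph{et al.}~\cite{AfterETH} treat domination constraints in a similar way.
Let $\#\psi$ denote the number of satisfying assignments of a formula $\psi$.

\begin{theorem}\label{thm:count}
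Fix $k\ge2$.
Given an instance $(G=(V,E),S)$ of \SRC, one can construct in polynomial time two CNF formulas $\psi_0,\psi_1$ with $O(|E|+|S|)$ variables and at most $k+1$ literals per clause, such that exactly $\#\psi_0-\#\psi_1$ colorings satisfy all requests.
\end{theorem}

\begin{proof}
For every edge $e$ take variables $x_{e,1},\ldots,x_{e,k}$, with clauses saying that exactly one of them is true.
For the $i$-th request take a variable $y_i$.
For every path $P$ with at most $k$ edges that joins the vertices of this request, and every injection $\chi:E(P)\to[k]$, add the clause
\[
\neg y_i\vee\bigvee_{e\in E(P)}\neg x_{e,\chi(e)}.
\]
These clauses say that $y_i$ may be true only if the $i$-th request is not satisfied.
Add variables $z_0,\ldots,z_{|S|}$, with clauses of at most three literals expressing $z_0=0$ and $z_i=z_{i-1}\oplus y_i$.
The formula $\psi_b$ additionally requires $z_{|S|}=b$.

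A coloring whose set of unsatisfied requests is $U$ contributes $\sum_{I\subseteq U}(-1)^{|I|}$ to $\#\psi_0-\#\psi_1$.
This sum is $1$ if $U=\emptyset$ and $0$ otherwise.
\end{proof}

Taking all pairs as requests gives the following.
Its premise is the counting result announced in~\cite{OpenAI,Anthropic}, in the form recorded in~\cite[Assumption~4.5]{AfterETH}.

\begin{corollary}\label{cor:alg}
Suppose that for every fixed clause width, $\#\psi$ can be computed for CNF formulas $\psi$ with $N$ variables in time $2^{O(N(\log\log N)^2/\sqrt{\log N})}|\psi|^{O(1)}$.
Then for every fixed $k\ge2$, \RC can be solved in time $2^{O(n^2(\log\log n)^2/\sqrt{\log n})}=2^{o(n^2)}$.
\end{corollary}

\section{Further Work}
\label{sec:further}

Under SH the complexity of \RC is now settled up to the $o(1)$ term in $2^{n^{2-o(1)}}$.
On a finer scale a gap remains.
Up to $\log\log n$ factors, the exponent in Corollary~\ref{cor:alg} is $n^2/\log^{1/2}n$, while Theorem~\ref{thm:time} yields a faster algorithm for \SAT only below $n^2/\log^{3/2}n$.
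By Corollary~\ref{cor:optimal}, a better polynomial-time many-one reduction from \SAT is unlikely to close this gap.
Can an algorithm close it?

The formulas in Theorem~\ref{thm:count} have a variable for every request, so they give no gain on sparse graphs.
We do not know whether subexponential algorithms for \SAT lead to a $2^{o(|E|)}n^{O(1)}$-time algorithm for \RC.

Finally, we ask whether the conclusion of Theorem~\ref{thm:bits} can be strengthened to $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
A different obstacle to lower bounds with quadratic exponent was found for \textsc{Edge Coloring} by Kulikov and Mihajlin~\cite{KM}.
Theorem~\ref{thm:bits} applies to that problem as well, but we know of no matching reduction for it.

\end{document}
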